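\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm,stmaryrd}
\usepackage[top=30mm, bottom=30mm, left=25mm, right=25mm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Proj}{\mathbb P}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Navier--Stokes equations in thin periodic domains]{Global regularity of the Navier--Stokes equations in thin periodic domains for initial data of critical size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Navier--Stokes equations in a periodic box of dimensions $1\times1\times\ep$ have a global strong solution whenever the gradient of the initial data and the force are bounded in $L^2$ by $c_0\ep^{-1/2}$. This is the scaling invariant size in the thin domain problem of Raugel and Sell, and it removes the factor $|\ln\ep|^{-3/2}$ from the theorem of Kukavica and Ziane (2007). For thin enough boxes, $c_0$ can be replaced by any large constant, provided that the data are close to their vertical average, with a scaling invariant threshold independent of $\ep$. We also treat data which are small in $BMO^{-1}$ only at length scales below $\ep$.
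\end{abstract}
\maketitle

\section{Introduction}
Let $0<\ep\leq1$, $\T=\R/\Z$ and $\Omega_\ep=\T^2\times(\R/\ep\Z)$. We study the periodic problem
\begin{equation}\label{NS}
\left\{
\begin{array}{ll}
\partial_t u-\Delta u+(u\cdot\nabla)u+\nabla p=f & \text{in }\Omega_\ep\times(0,T),\\
{\rm div}\,u=0 & \text{in }\Omega_\ep\times(0,T),\\
u(0)=a & \text{in }\Omega_\ep,
\end{array}
\right.
\end{equation}
for the velocity $u$ and the pressure $p$ of a viscous fluid. Throughout, the initial data $a$ is divergence-free, and both $a$ and the force $f(t)$ have zero mean. A bar denotes the average in $x_3$. The question is how large $a$ and $f$ can be, in terms of $\ep$, if the solution is to stay regular for all time.

\subsection{Thin domains.}
Raugel and Sell \cite{RS1,RS2} discovered that thinness yields global strong solutions for large data. In the periodic case the admissible size was then enlarged by Moise, Temam and Ziane \cite{MTZ}, Iftimie \cite{Iftimie}, Montgomery-Smith \cite{MS}, Iftimie and Raugel \cite{IR}, and Kukavica and Ziane \cite{KZ1,KZ2}. To our knowledge, the best condition on the $H^1$ norm is the following one, which we quote for $f=0$.
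\begin{Theorem}[\cite{KZ2}]\label{thm:KZ}
There is $c>0$ such that, for $0<\ep<1/2$, the solution of \eqref{NS} is globally regular if
\[
\|\nabla a\|_{L^2(\Omega_\ep)}\leq c\,\ep^{-1/2}|\ln\ep|^{-3/2}.
\]
\end{Theorem}
The quantity $\ep^{1/2}\|\nabla a\|_{L^2}$ is unchanged when the solution and the box are rescaled together. Hence the natural endpoint of this line of work is the condition
\begin{equation}\label{eq:endpoint}
\|\nabla a\|_{L^2(\Omega_\ep)}\leq c\,\ep^{-1/2}.
\end{equation}
It is the classical smallness condition in $H^1$, with the shortest period in place of the longest one. Perturbation results around two-dimensional flows do not reach \eqref{eq:endpoint}. For instance, \cite{Iftimie} requires a critical norm of $a-\bar a$ to be smaller than $c\exp(-C\|\bar a\|^2_{L^2(\T^2)})$, whereas \eqref{eq:endpoint} allows $\|\bar a\|_{L^2(\T^2)}\sim\ep^{-1}$. Other classes of large periodic data are studied by Kukavica, Rusin and Ziane \cite{KRZ}.

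The difficulty lies in the averaged vertical velocity $\theta=\bar u_3$. It is absent for domains with walls at the top and bottom (see \cite{TZ,IRS,Miura}), where the normal velocity obeys a Poincar\'e inequality. In the periodic case, $\theta$ is a scalar stirred by a planar flow with Reynolds number of order $\ep^{-1}$. Its $H^1$ norm can grow by a factor which is unbounded as $\ep\to0$. Its maximum is under control, but \eqref{eq:endpoint} gives only $\ep\|\theta\|_{L^\infty}\lesssim|\ln\ep|^{1/2}$, even after smoothing at scale $\ep$. Both phenomena occur, as we show in Section \ref{sec:example}.

In this paper we prove global regularity under \eqref{eq:endpoint}, with a force of the same size.

\subsection{Frequency localization.}
Our starting point is an idea of Cheskidov and Eguchi \cite{CE}, who work in $\R^3$. They impose the smallness condition of Koch and Tataru \cite{KT} only above a frequency $1/\sqrt\delta$. The energy determines a time $T_*$ after which small data theory applies. The frequencies between $1/\sqrt{T_*}$ and $1/\sqrt\delta$ are estimated in supremum norms, at the price of a factor $\ln(T_*/\delta)$, and lower frequencies need no smallness. Thus the logarithm counts only the scales which have had time to act.

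We apply this principle to $\theta$, with $\ep$ as the threshold length and time measured in units of $\ep^2$. Up to time $t$, only $O(\ln(2+t))$ dyadic scales above the thickness contribute to the local oscillation of $\theta$. The larger scales are seen as constants by an observer moving with the fluid. This turns the loss $|\ln\ep|^{1/2}$ into $(\ln(2+t))^{1/2}$. Unlike the former, the latter can be absorbed, because the planar vorticity decays like a power of $t$. We obtain a time $T_*$, independent of $\ep$, after which the averaged flow is too weak at scale $\ep$ to amplify three-dimensional perturbations.

The other tools are classical. We use Nash's smoothing estimate \cite{Nash}, applied to planar vorticity as in Carlen and Loss \cite{CL}, and a frequency splitting of Brezis--Gallouet type \cite{BG}. Removing a large drift by following a trajectory is a familiar device; see, e.g., Caffarelli and Vasseur \cite{CV}.

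The results are stated in Section \ref{sec:main}, and the estimates behind them are collected in Section \ref{sec:pre}. Sections \ref{sec:proof} and \ref{sec:proof3} contain the proofs of the theorems, and Section \ref{sec:example} gives examples. The standard existence theorems that we use are recalled in the Appendix.

\section{Main Result}\label{sec:main}
We measure the force by
\[
\|f\|_{Y_\ep}=\operatorname*{ess\,sup}_{t>0}\ \min\Big(1,\ \ep+\frac t\ep\Big)\|f(t)\|_{L^2(\Omega_\ep)},
\]
so that
\begin{equation}\label{eq:Y}
\ep\|f\|_{L^\infty(0,\infty;L^2)}\leq\|f\|_{Y_\ep}\leq\|f\|_{L^\infty(0,\infty;L^2)}.
\end{equation}
A global strong solution is a solution in $C([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^2)$.

\begin{Theorem}\label{thm1}
There is an absolute constant $c_0>0$ such that, for every $0<\ep\leq1$ and all $a\in H^1(\Omega_\ep)$ and $f$ with
\[
\|\nabla a\|_{L^2(\Omega_\ep)}+\|f\|_{Y_\ep}\leq c_0\,\ep^{-1/2},
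\]
the problem \eqref{NS} has a unique global strong solution. In particular, this holds with $\|f\|_{L^\infty(0,\infty;L^2)}$ in place of $\|f\|_{Y_\ep}$.
\end{Theorem}

\begin{Remark}
Beyond the size $\ep^{-1/2}$, thinness alone is of no help. Let $(U,P)$ be a smooth solution in $\R^3\times[0,T_0)$, $T_0<\infty$, supported in a fixed ball, with a force bounded in $L^2$. By scaling we may take the radius to be less than $1/2$. The periodic extension of $\ep^{-1}U(x/\ep,t/\ep^2)$ solves \eqref{NS}. If the force is extended by zero, then $\ep^{1/2}(\|\nabla a\|_{L^2}+\|f\|_{Y_\ep})$ is bounded independently of $\ep$. Hence replacing $c_0$ by any function tending to infinity as $\ep\to0$ would exclude all such localized singularities in $\R^3$. (Blow-up under a smooth force has recently been reported; see the account in \cite{GYSHA}. Nothing below depends on it.)
\end{Remark}

Theorem \ref{thm1} is a special case of a result in which the critical norm is arbitrarily large. For $K\geq2$ put
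\[
\delta(K)=\exp(-K^{C_0}),
\]
where $C_0$ is a large absolute constant fixed in the proofs.

\begin{Theorem}\label{thm2}
Let $0<\ep\leq1$ and $K\geq2$. Assume that
\begin{gather}
\ep^{1/2}\big(\|\nabla a\|_{L^2(\Omega_\ep)}+\|f\|_{Y_\ep}\big)\leq K,\label{hyp1}\\
\ep^{-1/2}\|a-\bar a\|_{L^2(\Omega_\ep)}+\ep^{3/2}\|f\|_{L^\infty(0,\infty;L^2)}\leq\delta(K).\label{hyp2}
\end{gather}
Then \eqref{NS} has a unique global strong solution. If $f$ does not depend on $x_3$, then, with an absolute constant $C$,
\begin{equation}\label{eq:decay}
\ep^{1/2}\|\nabla(u-\bar u)(t)\|_{L^2(\Omega_\ep)}\leq Ce^{-t/\ep^2}\qquad\text{for }t\geq\ep^2.
\end{equation}
\end{Theorem}

For example, if $\|\nabla a\|_{L^2}+\|f\|_{L^\infty L^2}=O(\ep^{-1/2})$ and $\|\partial_3a\|_{L^2}=o(\ep^{-1/2})$, then the solution is global for all small $\ep$.

The same estimates give a thin domain counterpart of the theorem of \cite{CE}, with no assumption in $\dot B^{-1}_{\infty,\infty}$. Regarding $a$ as a periodic field on $\R^3$, let
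\[
\|a\|_{BMO^{-1}_R}=\sup_{x\in\R^3,\ 0<t<R^2}\bigg(\frac1{|B(x,\sqrt t)|}\int_0^t\int_{B(x,\sqrt t)}|e^{s\Delta}a|^2\,dy\,ds\bigg)^{1/2}.
\]

\begin{Theorem}\label{thm3}
There is an absolute constant $\eta_0>0$ with the following property. Let $f=0$, $0<\ep\leq1$ and $0<\eta\leq\eta_0$. If $a\in L^2(\Omega_\ep)$ satisfies
\[
\|a\|_{BMO^{-1}_\ep}\leq\eta,\qquad \|a\|_{L^2(\Omega_\ep)}^2\leq\ep\, e^{\frac1{C_0\eta^2}},
\]
then \eqref{NS} has a solution $u\in C^\infty(\Omega_\ep\times(0,\infty))$ such that $u(t)\to a$ in $L^2(\Omega_\ep)$ as $t\to0+$.
\end{Theorem}

We do not know whether the bound on the energy in Theorem \ref{thm3} can be dropped.

\section{Preliminaries}\label{sec:pre}
\subsection{Notations}
The letters $C$ and $c$ denote positive absolute constants, which do not depend on $C_0$. For $L\geq1$ let
\[
\Sigma=(\R/L\Z)^2,\qquad\Omega=\Sigma\times\T.
\]
A function on $\Sigma$ is identified with a periodic function on $\R^2$, and with a function on $\Omega$ independent of $x_3$. We write $\|\cdot\|_r$ for the $L^r$ norm over one period cell, and $\Gamma_t$ for the heat kernel of $\R^2$. For $h$ on $\Sigma$, the uniformly local norms are
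\[
\|h\|_{r,\ul}=\sup_{x\in\R^2}\|h\|_{L^r(B(x,1))}.
\]
Since $L\geq1$, we have $\|h\|_{p,\ul}\leq C\|h\|_{r,\ul}\leq C\|h\|_r$ for $2\leq p\leq r\leq\infty$. Morrey's inequality, on $\Sigma$ and on unit balls respectively, gives
\begin{equation}\label{eq:Morrey}
|h(x)-h(y)|\leq C\|\nabla h\|_3|x-y|^{1/3},\qquad |h(x)-h(y)|\leq C\|\nabla h\|_{3,\ul}(1+|x-y|).
\end{equation}
For $h$ with zero mean we also have the Calder\'on--Zygmund and Nash inequalities
\begin{equation}\label{eq:CZ}
\|\nabla^2\Delta^{-1}h\|_r\leq Cr\|h\|_r\quad(2\leq r<\infty),\qquad\|h\|_2^2\leq C\|h\|_1\|\nabla h\|_2.
\end{equation}
The inequalities on $\Sigma$ are invariant under dilations, so their constants do not depend on $L$.

Let $\lambda_q=2^q$, $q\in\Z$, and let $h_q$ be the part of the Fourier series of $h$ with $\lambda_{q-1}<|\xi|\leq\lambda_q$. Here $\xi\in(2\pi/L)\Z^2$, so $h_q$ has at most $C(\lambda_qL)^2$ terms, and $h_q=0$ if $\lambda_q\leq1/L$. By the Cauchy--Schwarz inequality and Parseval's identity,
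\begin{equation}\label{eq:Bernstein}
\|h_q\|_\infty+\lambda_q^{-1}\|\nabla h_q\|_\infty\leq C\|\nabla h_q\|_2,\qquad\sum_q\|\nabla h_q\|_2^2=\|\nabla h\|_2^2.
\end{equation}

\subsection{Settings}
Until the end of Section \ref{sec:proof3}, we replace $u$ and $f$ by $\ep u(\ep x,\ep^2t)$ and $\ep^3f(\ep x,\ep^2t)$. The equations then hold on $\Omega$ with $L=1/\ep$, and \eqref{hyp1}, \eqref{hyp2} become
\begin{equation}\label{hyp}
\|\nabla a\|_2+\sup_t\,\min(1+t,L)\|f(t)\|_2\leq K,\qquad\|a-\bar a\|_2+\sup_t\|f(t)\|_2\leq\delta(K).
\end{equation}
Suprema involving $f$ are essential suprema.

Let $u$ be a strong solution on its maximal interval $[0,T_{\max})$; see Theorem \ref{thm:strong}. In this section $T<T_{\max}$. We write
\[
u=\bar u+w,\qquad\bar u=(v,\theta),\qquad v=(\bar u_1,\bar u_2),\qquad\omega=\curl v=\partial_1v_2-\partial_2v_1.
\]
Averaging \eqref{NS} in $x_3$, we find ${\rm div}\,v=0$ and
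\begin{equation}\label{eq:avg}
\partial_t\omega+v\cdot\nabla\omega-\Delta\omega=\curl(g_1,g_2),\qquad\partial_t\theta+v\cdot\nabla\theta-\Delta\theta=g_3,
\end{equation}
where $g=\bar f-\overline{w\cdot\nabla w}$. The functions $\omega$, $\theta$ and $g$ have zero mean. The remainder solves
\begin{equation}\label{eq:w}
\partial_tw-\Delta w+\bar u\cdot\nabla w+w\cdot\nabla\bar u+w\cdot\nabla w-\overline{w\cdot\nabla w}+\nabla(p-\bar p)=f-\bar f.
\end{equation}
All frequencies of $w$ have length at least $2\pi$, so that
\begin{equation}\label{eq:Poincare}
4\pi^2\|w\|_2\leq2\pi\|\nabla w\|_2\leq\|\Delta w\|_2.
\end{equation}

We fix a parameter $\Lambda\geq L$ and define
\[
m(t)=\min(1+t,\Lambda),\qquad\llbracket g\rrbracket_T=\sup_{t\geq0}\ m(t)\bigg(\int_{[t,t+1]\cap[0,T]}\|g(s)\|_2^4\,ds\bigg)^{1/4}.
\]
The weight $m\geq1$ is nondecreasing. Moreover, $m(t)\leq2m(t/2)$, and $m(t)\leq(1+t-s)m(s)$ for $s\leq t$. H\"older's inequality on unit intervals gives
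\begin{equation}\label{eq:gint}
\int_{t-\tau}^t(t-s)^{-1/2}\|g(s)\|_2\,ds\leq C\frac{1+\sqrt\tau}{m(t-\tau)}\llbracket g\rrbracket_T,\qquad0<\tau\leq t\leq T.
\end{equation}

We shall use moving frames. Note that $v\in L^2(0,T;H^2)\subset L^2(0,T;C(\Sigma))$. Given $x\in\R^2$ and $t\leq T$, Carath\'eodory's theorem provides an absolutely continuous curve $X$ on $[0,t]$ with $X'(s)=v(X(s),s)$ and $X(t)=x$. Any such curve will do. Put $\phi^X(y,s)=\phi(X(s)+y,s)$. If $\partial_s\phi+v\cdot\nabla\phi-\Delta\phi=h$, then
\begin{equation}\label{eq:frame}
\partial_s\phi^X+b\cdot\nabla\phi^X-\Delta\phi^X=h^X,\qquad b(y,s)=v(X(s)+y,s)-v(X(s),s).
\end{equation}

\subsection{Estimates for the averaged flow}
Let $S(t,s)$ be the solution operator of $\partial_t\phi+v\cdot\nabla\phi-\Delta\phi=0$ on $\Sigma$. Since $v$ is divergence-free and belongs to $L^2(0,T;L^\infty)$, this operator is well defined. It preserves the mean and is a contraction on every $L^r$.

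\begin{Proposition}[cf.\ \cite{Nash}]\label{prop:Nash}
If $\phi$ has zero mean and $1\leq p\leq2\leq r\leq\infty$, then
\[
\|S(t,s)\phi\|_r\leq C(t-s)^{\frac1r-\frac1p}e^{-(t-s)/L^2}\|\phi\|_p.
\]
The same bound holds for the adjoint $S(t,s)^*$.
\end{Proposition}
\begin{proof}
The energy identity, the $L^1$ contraction and Nash's inequality give the bound $C(t-s)^{-1/2}$ from $L^1$ to $L^2$ on functions with zero mean. The adjoint solves an equation of the same type backward in time, so duality gives the same bound from $L^2$ to $L^\infty$. Compose with the projection that removes the mean and interpolate with the $L^2$ contraction. This gives the required powers from $L^p$ to $L^2$ and from $L^2$ to $L^r$. Use these bounds on the first and last thirds of $[s,t]$. On the middle third, Poincar\'e's inequality gives decay in $L^2$ at the rate $4\pi^2/L^2$.
\end{proof}

We split the solutions of \eqref{eq:avg} as
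\begin{equation}\label{eq:split}
\omega(t)=S(t,0)\omega(0)+\omega^g(t),\qquad\theta(t)=S(t,0)\theta(0)+\theta^g(t).
\end{equation}

\begin{Lemma}\label{lem:force}
For $0\leq t\leq T$, we have
\[
\|\theta^g(t)\|_\infty\leq C\llbracket g\rrbracket_T,\qquad\|\omega^g(t)\|_3\leq Cm(t)^{-1/6}\llbracket g\rrbracket_T.
\]
\end{Lemma}
\begin{proof}
Let $G=\llbracket g\rrbracket_T$. We use Proposition \ref{prop:Nash} with $(p,r)=(2,\infty)$, and H\"older's inequality on the intervals $[t-k-1,t-k]$. This gives
\[
\|\theta^g(t)\|_\infty\leq CG\sum_{0\leq k\leq t}\frac{e^{-k/L^2}}{\sqrt{1+k}}\Big(\frac1{1+t-k}+\frac1\Lambda\Big)\leq CG\Big(1+\frac L\Lambda\Big)\leq CG.
\]

For $\omega^g$ we argue by duality. Let $\phi$ be smooth, with zero mean and $\|\phi\|_{3/2}\leq1$, and put $\phi(s)=S(t,s)^*\phi$. By the energy identity and Proposition \ref{prop:Nash}, for $0<\sigma\leq t$,
\[
\Big(\int_0^{t-\sigma}\|\nabla\phi(s)\|_2^2\,ds\Big)^{1/2}\leq\|\phi(t-\sigma)\|_2\leq C\sigma^{-1/6}e^{-\sigma/L^2}.
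\]
The intervals $I_\sigma=[t-2\sigma,t-\sigma]\cap[0,t]$, with $\sigma\in2^\Z$ and $\sigma\leq t$, cover $[0,t)$. Hence
\[
\Big|\int_\Sigma\omega^g(t)\phi\,dx\Big|\leq\int_0^t\|g\|_2\|\nabla\phi\|_2\,ds\leq C\sum_{\sigma\leq t}\sigma^{-1/6}e^{-\sigma/L^2}\|g\|_{L^2(I_\sigma;L^2)}.
\]
If $\sigma\leq1$, then $\|g\|_{L^2(I_\sigma;L^2)}\leq C\sigma^{1/4}G/m(t)$. These terms contribute at most $CG/m(t)$.

If $1<\sigma\leq t$, then $I_\sigma$ meets at most $C\sigma$ intervals $[k,k+1]$ with $k\geq0$. The sum of $(1+k)^{-2}$ over these $k$ is at most $C\sigma/t$. Indeed, $1+k\geq t/2$ when $\sigma\leq t/4$, and the sum is always bounded. Therefore $\|g\|_{L^2(I_\sigma;L^2)}\leq CG\sigma^{1/2}(t^{-1/2}+\Lambda^{-1})$. These terms occur only for $t>1$, and they contribute at most
\[
CG\big(t^{-1/6}+L^{2/3}\Lambda^{-1}\big)\leq CGm(t)^{-1/6}.
\]
Since $\omega^g$ has zero mean, the lemma follows.
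\end{proof}

Suppose now that, for some $K\geq1$,
\begin{equation}\label{eq:K}
\|\nabla\bar u(0)\|_2\leq K,\qquad\llbracket g\rrbracket_T\leq K.
\end{equation}
Then \eqref{eq:CZ}, Proposition \ref{prop:Nash} and Lemma \ref{lem:force} yield
\begin{equation}\label{eq:vdecay}
\|\nabla v(t)\|_3\leq CK\big(t^{-1/6}+m(t)^{-1/6}\big),\qquad0<t\leq T.
\end{equation}
The next lemma is the key estimate.

\begin{Lemma}\label{lem:log}
Assume \eqref{eq:K}. For $0<\tau\leq t\leq T$, we have
\[
\|\nabla e^{\tau\Delta}\theta(t)\|_\infty\leq CK\tau^{-1/2}\Big(t^{-1/2}+\sqrt{\ln(eKm(t))}\Big).
\]
\end{Lemma}
\begin{Remark}
The maximum principle alone gives this bound with $\ln(eL)$ under the square root. As in \cite{CE}, we pay the logarithm only on a band of frequencies whose lower end is determined by the time. Here the lower end is dictated by the separation of fluid particles, rather than by diffusion.
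\end{Remark}
\begin{proof}
Fix $t$, and let $J\geq1$ be the smallest integer with $2^{2J/3}\geq Km(t)$. Then $J\leq C\ln(eKm(t))$. With $h=\theta(0)$, we decompose $\theta=\theta^g+\theta^{\rm hi}+\theta^{\rm mid}+\theta^{\rm lo}$, where
\[
\theta^{\rm hi}(s)=S(s,0)\sum_{q>0}h_q,\quad\theta^{\rm mid}(s)=S(s,0)\sum_{-J<q\leq0}h_q,\quad\theta^{\rm lo}(s)=S(s,0)\sum_{q\leq-J}h_q.
\]
Since $\|\theta^{\rm hi}(0)\|_2\leq K$, Proposition \ref{prop:Nash} gives $\|\theta^{\rm hi}(t)\|_\infty\leq CKt^{-1/2}$. By \eqref{eq:Bernstein} and the maximum principle, $\|\theta^{\rm mid}(t)\|_\infty\leq CK\sqrt J$. Lemma \ref{lem:force} gives $\|\theta^g(t)\|_\infty\leq CK$. As $\|\nabla\Gamma_\tau\|_{L^1}\leq C\tau^{-1/2}$, these three parts obey the required bound.

It remains to treat $\theta^{\rm lo}$. If $m(t)=\Lambda$, then $2^J\geq L$ and $\theta^{\rm lo}=0$. So let $m(t)=1+t$. By \eqref{eq:Bernstein},
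\[
|\theta^{\rm lo}(x,0)-\theta^{\rm lo}(y,0)|\leq CK\sum_{q\leq-J}(\lambda_q|x-y|)^{2/3}\leq H|x-y|^{2/3},\qquad H=\frac{C}{1+t}.
\]
Fix $x$ and pass to the frame \eqref{eq:frame}. By \eqref{eq:Morrey}, $|b(y,s)|\leq C\|\nabla v(s)\|_3|y|^{1/3}$. The function $(1+|y|^2)^{1/3}$ has bounded Laplacian, and its gradient is at most $C(1+|y|)^{-1/3}$. Hence, for a large absolute constant $C'$,
\[
\psi(y,s)=(1+|y|^2)^{1/3}+C'\int_0^s\big(1+\|\nabla v(s')\|_3\big)\,ds'
\]
satisfies $\partial_s\psi+b\cdot\nabla\psi-\Delta\psi\geq0$.

Put $\alpha=\theta^{\rm lo}(X(0),0)$. The two functions $\pm((\theta^{\rm lo})^X-\alpha)-H\psi$ are subsolutions and are nonpositive at $s=0$. Since $\theta^{\rm lo}$ is bounded, their positive parts are supported in a fixed ball. Testing with these positive parts and using ${\rm div}\,b=0$, we see that they vanish on $[0,t]$. By \eqref{eq:vdecay}, the integral in $\psi$ is at most $CK(1+t)$. Thus
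\[
|\theta^{\rm lo}(x+y,t)-\alpha|\leq CK+\frac{C|y|^{2/3}}{1+t},\qquad y\in\R^2.
\]
Since $\nabla\Gamma_\tau$ has integral zero and $\tau\leq t$, we conclude that
\[
|\nabla e^{\tau\Delta}\theta^{\rm lo}(x,t)|\leq C\tau^{-1/2}\Big(K+\frac{\tau^{1/3}}{1+t}\Big)\leq CK\tau^{-1/2}.\qedhere
\]
\end{proof}

Next we pass from the smoothed gradient to the gradient itself. Put
\[
n(t)=\|\nabla\theta(t)\|_{2,\ul},\qquad\kappa(t)=\|\nabla v(t)\|_{3,\ul},\qquad N(t)=\|\nabla\bar u(t)\|_{2,\ul}.
\]
The functions $n$ and $N$ are bounded on $[0,T]$, because $u\in C([0,T];H^1)$.

\begin{Lemma}\label{lem:Duhamel}
For $0<\tau\leq t\leq T$, we have
\[
n(t)\leq\|\nabla e^{\tau\Delta}\theta(t-\tau)\|_{2,\ul}+C\int_{t-\tau}^t\Big(1+\frac1{\sqrt{t-s}}\Big)\kappa(s)n(s)\,ds+C\frac{1+\sqrt\tau}{m(t-\tau)}\llbracket g\rrbracket_T.
\]
\end{Lemma}
\begin{proof}
Fix $x$. Duhamel's formula for \eqref{eq:frame} reads
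\[
\nabla\theta^X(t)=\nabla e^{\tau\Delta}\theta^X(t-\tau)+\int_{t-\tau}^t\nabla\Gamma_{t-s}*\big(g_3^X-b\cdot\nabla\theta^X\big)(s)\,ds.
\]
We take the norm in $L^2(B(0,1))$. By \eqref{eq:Morrey} and Minkowski's inequality,
\[
\|\nabla\Gamma_\sigma*(b\cdot\nabla\theta^X)\|_{L^2(B(0,1))}\leq C\kappa n\int_{\R^2}|\nabla\Gamma_\sigma(y)|(1+|y|)\,dy\leq C(\sigma^{-1/2}+1)\kappa n.
\]
Likewise, $\|\nabla\Gamma_\sigma*g_3^X\|_{L^2(B(0,1))}\leq C\sigma^{-1/2}\|g\|_2$. Now use \eqref{eq:gint} and take the supremum over $x$.
\end{proof}

\begin{Proposition}\label{prop:decay}
Assume \eqref{eq:K}. Then $N(t)\leq CK^4m(t)^{-1/13}$ for $0\leq t\leq T$.
\end{Proposition}
\begin{proof}
For $t\leq1$, the energy inequality $\frac d{dt}\|\omega\|_2^2\leq\|g\|_2^2$ gives $\|\nabla v(t)\|_2\leq CK$. For $t\geq1$, \eqref{eq:vdecay} gives $\|\nabla v(t)\|_{2,\ul}\leq CKm(t)^{-1/6}$. So it suffices to estimate $n$. Let $t_1=c_1K^{-3}$, where $c_1\leq1/4$ is a small absolute constant.

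For $t\leq4t_1$, we use Lemma \ref{lem:Duhamel} with $\tau=t$. By \eqref{eq:vdecay},
\[
n(t)\leq CK+CKt^{1/3}\sup_{[0,t]}n\leq CK+Cc_1^{1/3}\sup_{[0,t]}n.
\]
Hence $n\leq CK$ on this interval if $c_1$ is small. Note that $m\leq2$ there.

For $t>4t_1$, we take $\tau=t_1m(t)^{1/6}$. Then $\tau\leq t_1(1+t)\leq t/2$, and likewise $t_1m(t)\leq t/2$. Thus \eqref{eq:vdecay} gives $\kappa(s)\leq CK(t_1m(t))^{-1/6}$ for $s\in[t/2,t]$. Since $\tau+\sqrt\tau\leq2t_1^{1/2}m(t)^{1/6}$,
\[
\int_{t-\tau}^t\Big(1+\frac1{\sqrt{t-s}}\Big)\kappa(s)\,ds\leq CKt_1^{1/3}=Cc_1^{1/3}.
\]
We fix $c_1$ so small that the integral term in Lemma \ref{lem:Duhamel} is at most $\frac14\sup_{[t/2,t]}n$. The last term there is at most $CKm(t)^{-11/12}$. For the first term we apply Lemma \ref{lem:log} at the time $t-\tau\geq\max(\tau,2t_1)$. We obtain
\[
n(t)\leq CK^4m(t)^{-1/12}\sqrt{\ln(em(t))}+\frac14\sup_{[t/2,t]}n.
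\]
The logarithm is absorbed by passing from the exponent $1/12$ to $1/13$. Therefore the finite number $Z=\sup_{[0,T]}m^{1/13}n$ satisfies $Z\leq CK^4+Z/2$, which completes the proof.
\end{proof}

\subsection{Nonlinear Estimates}
We turn to the three-dimensional part. Put
\[
Y(t)=\|\nabla w(t)\|_2^2,\qquad D(t)=\|\Delta w(t)\|_2^2.
\]

\begin{Lemma}\label{lem:H1}
There is an absolute constant $C_1\geq1$ such that, for almost every $t$,
\[
Y'+D\leq C_1(N^4+Y^2)Y+C_1\|f-\bar f\|_2^2,\qquad\|w\cdot\nabla w\|_2^4\leq C_1Y^3D.
\]
\end{Lemma}
\begin{proof}
Tile $\Omega$ by boxes $Q$ of height one whose bases are squares of side $L/\lceil L\rceil\in[1/2,1]$. On each box, the Agmon and Gagliardo--Nirenberg inequalities give
\[
\|w\|_{L^\infty(Q)}^2\leq C\|w\|_{H^1(Q)}\|w\|_{H^2(Q)},\qquad\|\nabla w\|_{L^4(Q)}^2\leq C\|w\|_{H^1(Q)}^{1/2}\|w\|_{H^2(Q)}^{3/2}.
\]
By H\"older's inequality and \eqref{eq:Poincare},
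\[
\sum_Q\|w\|_{L^\infty(Q)}^2\leq CY^{1/2}D^{1/2},\qquad\sum_Q\|\nabla w\|_{L^4(Q)}^2\leq CY^{1/4}D^{3/4}.
\]
Since $\|\nabla\bar u\|_{L^2(Q)}\leq N$, it follows that
\[
\|w\cdot\nabla w\|_2\leq CY^{3/4}D^{1/4},\qquad\|w\cdot\nabla\bar u\|_2\leq CNY^{1/4}D^{1/4}.
\]
An integration by parts also gives
\[
\Big|\int_\Omega(\bar u\cdot\nabla w)\cdot\Delta w\,dx\Big|\leq\int_\Omega|\nabla\bar u||\nabla w|^2\,dx\leq CNY^{1/4}D^{3/4}.
\]
Testing \eqref{eq:w} with $-\Delta w$, we get
\[
\tfrac12Y'+D\leq C(N+Y^{1/2})Y^{1/4}D^{3/4}+\|f-\bar f\|_2D^{1/2},
\]
and Young's inequality finishes the proof.
\end{proof}

\begin{Lemma}\label{lem:cont}
There is an absolute constant $C_2\geq1$ with the following property. Let $A\geq0$ and $0<G\leq1$. Suppose that, for every $T<T_{\max}$ with $\llbracket w\cdot\nabla w\rrbracket_T\leq G$,
\begin{equation}\label{eq:A}
C_1\int_s^tN^4\,ds'\leq A+(t-s)\qquad\text{for all }0\leq s\leq t\leq T.
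\end{equation}
Suppose also that
\[
\beta:=Y(0)+\sup_t\,m(t)\|(f-\bar f)(t)\|_2^2\leq C_2^{-1}e^{-2A}G.
\]
Then $T_{\max}=\infty$. If $f=\bar f$, then $Y(t)\leq e^{-2t}$ for all $t\geq0$.
\end{Lemma}
\begin{proof}
Consider a time $T<T_{\max}$ for which
\begin{equation}\label{eq:boot}
\sup_{[0,T]}Y\leq C_1^{-1/2},\qquad\llbracket w\cdot\nabla w\rrbracket_T\leq G.
\end{equation}
Since $D\geq4\pi^2Y$, Lemma \ref{lem:H1} gives on $[0,T]$
\begin{equation}\label{eq:ODE}
Y'+\tfrac12D+3Y\leq C_1N^4Y+C_1\|f-\bar f\|_2^2.
\end{equation}
By Gr\"onwall's inequality and \eqref{eq:A},
\begin{equation}\label{eq:Gronwall}
Y(t)\leq e^A\Big(e^{-2t}Y(0)+C_1\int_0^te^{-2(t-s)}\|f-\bar f\|_2^2\,ds\Big)\leq\frac{Ce^A\beta}{m(t)}.
\end{equation}
Integrating \eqref{eq:ODE} over $[t,t+1]\cap[0,T]$ and using \eqref{eq:A} again, we see that the integral of $D$ over this interval is at most $Ce^{2A}\beta/m(t)$. The second inequality of Lemma \ref{lem:H1} then yields
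\[
\sup_{[0,T]}Y+\llbracket w\cdot\nabla w\rrbracket_T\leq Ce^{2A}\beta\leq CC_2^{-1}G.
\]
If $C_2$ is large, this improves both bounds in \eqref{eq:boot} by a factor of two, and the improved bounds hold at $T=0$. The left-hand sides of \eqref{eq:boot} are continuous in $T$. Hence \eqref{eq:boot}, \eqref{eq:A} and \eqref{eq:Gronwall} hold for every $T<T_{\max}$.

Now $\|\nabla u\|_2\leq Y^{1/2}+CLN$. If $T_{\max}$ were finite, $\|\nabla u\|_2^4$ would therefore be integrable on $(0,T_{\max})$, contrary to Theorem \ref{thm:strong}. The last assertion follows from the first inequality in \eqref{eq:Gronwall}.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proof}
We first prove Theorem \ref{thm2}. Assume \eqref{hyp}, write $\delta=\delta(K)$, and choose
\[
\Lambda=\max(L,K/\delta).
\]
Then
\begin{equation}\label{eq:f}
\|f(t)\|_2\leq\min\big(\delta,K/m(t)\big).
\end{equation}
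Indeed, this is part of \eqref{hyp} if $\Lambda=L$, and otherwise $\delta=K/\Lambda\leq K/m(t)$.

We begin by finding an early time at which $w$ is small in $H^1$. The inhomogeneous Sobolev inequalities hold on $\Omega$ uniformly in $L\geq1$, by summation over the boxes $Q$. Hence
\[
\frac d{dt}\|\nabla u\|_2^2+\|\Delta u\|_2^2\leq2\|\nabla u\|_3^3+\delta^2\leq\frac12\|\Delta u\|_2^2+C\big(1+\|\nabla u\|_2^2\big)^3.
\]
It follows that the solution exists on $[0,t_0]$, where $t_0=cK^{-4}\leq1$, and that $\|\nabla u\|_2\leq2K$ there. Testing \eqref{eq:w} with $w$ gives
\begin{equation}\label{eq:L2}
\frac12\frac d{dt}\|w\|_2^2+Y=-\int_\Omega(w\cdot\nabla\bar u)\cdot w\,dx+\int_\Omega f\cdot w\,dx.
\end{equation}
On $[0,t_0]$ the right-hand side is at most $CK\|w\|_2^{1/2}Y^{3/4}+\delta Y^{1/2}$. Thus
\[
\frac d{dt}\|w\|_2^2+Y\leq CK^4\|w\|_2^2+C\delta^2.
\]
Since $\|w(0)\|_2\leq\delta$, we obtain $\int_0^{t_0}Y\,dt\leq C\delta^2$. So there is $t_*\in(0,t_0)$ with
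\[
Y(t_*)\leq CK^4\delta^2,\qquad\|\nabla\bar u(t_*)\|_2\leq2K.
\]
We take $t_*$ as the new origin of time. The bound \eqref{eq:f} remains true, since $m$ is nondecreasing.

We now verify the assumptions of Lemma \ref{lem:cont} with $G=1$. If $\llbracket w\cdot\nabla w\rrbracket_T\leq1$, then $\llbracket g\rrbracket_T\leq K+1\leq2K$. Proposition \ref{prop:decay}, with $2K$ in place of $K$, gives
\[
C_1N(t)^4\leq C_3K^{16}m(t)^{-4/13},\qquad0\leq t\leq T,
\]
where $C_3\geq1$ is absolute. Define
\[
T_*=(C_3K^{16})^{13/4},\qquad A=C_3K^{16}T_*\leq CK^{68}.
\]
Neither number depends on $\ep$. If $C_0$ is large, then $\Lambda\geq K/\delta\geq T_*$, and hence $C_1N(t)^4\leq1$ for $T_*\leq t\leq T$. This proves \eqref{eq:A}. Moreover, by \eqref{eq:f},
\[
C_2e^{2A}\beta\leq C_2e^{CK^{68}}\big(CK^4\delta^2+K\delta\big)\leq1
\]
for all $K\geq2$, provided that $C_0$ is large enough.

By Lemma \ref{lem:cont}, the solution is global. If $f=\bar f$, then, with time counted from the original origin, $Y(t)\leq e^{-2(t-1)}$ for $t\geq1$. This is \eqref{eq:decay} in rescaled variables. Uniqueness is part of Theorem \ref{thm:strong}, and Theorem \ref{thm2} is proved.

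For Theorem \ref{thm1}, take $K=2$ and $c_0=\delta(2)$. Then \eqref{hyp1} is clear, while \eqref{hyp2} follows from \eqref{eq:Y} and $\|a-\bar a\|_{L^2(\Omega_\ep)}\leq\ep\|\partial_3a\|_{L^2(\Omega_\ep)}$. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec:proof3}
In rescaled variables the assumptions are
\[
\|a\|_{BMO^{-1}_1}\leq\eta,\qquad\|a\|_2^2\leq e^r,\qquad r:=\frac1{C_0\eta^2}.
\]
We choose first $C_0$ large and then $\eta_0$ small. In particular, we may assume that $r\geq3$ and $\eta^{-4}\leq e^r$.

Theorem \ref{thm:KT} gives a periodic solution $u=e^{t\Delta}a-\mathcal B(u,u)$ on $(0,1]$. As in \cite{CE}, the supremum norm alone propagates the $L^2$ bound. Indeed, $\|e^{\sigma\Delta}\Proj\,{\rm div}\,F\|_2\leq C\sigma^{-1/2}\|F\|_2$, and so
\begin{equation}\label{eq:B}
\|\mathcal B(\phi,\psi)(t)\|_2\leq C\sup_{s<t}\sqrt s\|\phi(s)\|_\infty\ \sup_{s<t}\|\psi(s)\|_2.
\end{equation}
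The same bound holds with the roles of $\phi$ and $\psi$ exchanged. By induction, all Picard iterates are bounded in $L^2$ by $2\|a\|_2$, and so is $u$ by Fatou's lemma.

To check the initial condition, let $a'$ be bounded and periodic, and put $d(t)=\sup_{s<t}\|u(s)-e^{s\Delta}a\|_2$. Split the second argument of $\mathcal B(u,u)$ as $(u-e^{s\Delta}a)+e^{s\Delta}(a-a')+e^{s\Delta}a'$. Then \eqref{eq:B} gives
\[
d(t)\leq C\eta\,d(t)+C\eta\|a-a'\|_2+C\sqrt t\,\|a\|_2\|a'\|_\infty.
\]
Letting $t\to0$ and then $a'\to a$ in $L^2$, we find that $u(t)\to a$ in $L^2$.

By Theorem \ref{thm:bounded}, the solution extends smoothly up to the time $T_*+1$, where $T_*=c\eta^{-2}$. It satisfies
\[
\|u(t)\|_\infty\leq C\eta\quad\text{on }[1,T_*+1],\qquad\|\nabla u(t)\|_\infty\leq C\eta^2\quad\text{on }[T_*,T_*+1].
\]
For $1\leq t\leq T_*+1$, the right-hand side of \eqref{eq:L2} equals $\int_\Omega(w\cdot\nabla w)\cdot\bar u\,dx\leq C\eta Y$. Hence $\frac d{dt}\|w\|_2^2+Y\leq0$. Together with \eqref{eq:Poincare} and the energy equality for $u$, this gives
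\[
\int_{T_*}^{T_*+1}\big(e^{T_*}Y+\|\nabla u\|_2^2\big)\,dt\leq Ce^r.
\]
For large $C_0$ we have $r\leq T_*/2$. So there is a time in $[T_*,T_*+1]$, which we take as the new origin, at which
\[
Y(0)\leq Ce^{-T_*/2}\leq\eta^2,\quad\|\omega(0)\|_2^2\leq Ce^r,\quad\|\nabla\bar u(0)\|_\infty\leq C\eta^2,\quad\|\theta(0)\|_\infty\leq C\eta.
\]
By interpolation, $\|\omega(0)\|_r\leq C\eta^2(\eta^{-4}e^r)^{1/r}\leq C\eta^2$.

We apply Lemma \ref{lem:cont} with $\Lambda=L$, $A=0$ and $G=\eta$. Let $\llbracket w\cdot\nabla w\rrbracket_T\leq\eta$, so that $\llbracket g\rrbracket_T\leq\eta$. In \eqref{eq:split}, we estimate the first part of $\omega$ in $L^r$ and the second part in $L^3$. By \eqref{eq:CZ} and Lemma \ref{lem:force}, we have on $[0,T]$
\[
\kappa(t)\leq Cr\eta^2+C\eta=C(C_0^{-1}+\eta),\qquad\|\theta(t)\|_\infty\leq C\eta.
\]
Lemma \ref{lem:Duhamel} with $\tau=\min(t,1)$ now gives
\[
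n(t)\leq C\eta+C(C_0^{-1}+\eta)\sup_{[0,T]}n.
\]
Therefore $n\leq C\eta$ and $N\leq C(C_0^{-1}+\eta)$. Thus $C_1N^4\leq1$, which is \eqref{eq:A} with $A=0$. Finally, $\beta\leq\eta^2\leq C_2^{-1}\eta$. The solution is therefore global, and it is smooth since $f=0$. \qed

\section{Examples of initial data of critical size}\label{sec:example}
We return to the original variables. The first example shows that Theorem \ref{thm1} covers three-dimensional data which are beyond Theorem \ref{thm:KZ}, are large in $\dot B^{-1}_{\infty,\infty}$, and have a large Reynolds number relative to the thickness. The second shows that the norm in \eqref{eq:endpoint} is not propagated, which is why we work with $N$.

\begin{Theorem}
There is $c>0$ such that, for $f=0$ and all small $\ep$, the following hold.
\begin{enumerate}
\item There is $a$ satisfying the assumption of Theorem \ref{thm1} with
\[
\ep^{1/2}\|\partial_3a\|_{L^2}\geq c,\qquad\ep\|a_3\|_{L^\infty}\geq c|\ln\ep|^{1/2},\qquad\|a\|_{\dot B^{-1}_{\infty,\infty}}\geq c\,\ep^{-1}.
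\]
\item There is $a$ satisfying the assumption of Theorem \ref{thm1} whose solution obeys
\[
\sup_{t>0}\ \ep^{1/2}\|\nabla u(t)\|_{L^2}\to\infty\qquad\text{as }\ep\to0.
\]
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $M=\gamma/\ep$, where $\gamma>0$ is a small absolute constant.

(1) Fix a nonzero divergence-free field $\Phi\in C_0^\infty(B(0,1/2))$ on $\R^3$. For $x'=(x_1,x_2)\in[-1/2,1/2]^2$, let $h(x')$ be the function
\[
|\ln\ep|^{-1/2}\min\Big(\ln_+\frac1{2|x'|},\ \ln\frac1{2\ep}\Big)
\]
minus its mean. Then $\|\nabla h\|_{L^2(\T^2)}^2\leq2\pi$ and $h(0)\geq\frac12|\ln\ep|^{1/2}$ for small $\ep$. On the period cell centered at the origin, define
\[
a(x)=M\big(\sin2\pi x_2,\ \sin2\pi x_1,\ h(x')\big)+M\Phi(x/\ep).
\]
This field is divergence-free and has zero mean, and $\ep^{1/2}\|\nabla a\|_{L^2}\leq C\gamma\leq c_0$. We have $\ep^{1/2}\|\partial_3a\|_{L^2}=\gamma\|\partial_3\Phi\|_{L^2}>0$ and $\ep a_3(0)=\gamma(h(0)+\Phi_3(0))$. The Fourier coefficient of $a_1$ at the frequency $(0,2\pi,0)$ has modulus $M(\frac12+O(\ep^2))$, which gives the last bound.

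(2) Let $a=M(\sin2\pi x_2,0,\sin2\pi x_1)$, so that $\ep^{1/2}\|\nabla a\|_{L^2}=2\pi\gamma\leq c_0$. The solution is $u=(V,0,\theta)$, where
\[
V=Me^{-4\pi^2t}\sin2\pi x_2,\qquad\partial_t\theta+V\partial_1\theta=\Delta\theta.
\]
Put $\sigma(t)=M\int_0^te^{-4\pi^2s}\,ds$ and $\phi=\sin2\pi(x_1-\sigma(t)\sin2\pi x_2)$. Then $\partial_t\phi+V\partial_1\phi=0$, and the energy estimate gives
\[
\|M^{-1}\theta(t)-\phi(t)\|_{L^2(\T^2)}\leq\int_0^t\|\Delta\phi\|_{L^2(\T^2)}\,ds\leq Ct(1+Mt)^2.
\]
Take $t=M^{-3/4}$ and let $\ep\to0$. The right-hand side tends to zero, while $\sigma(t)\to\infty$. By stationary phase, $\phi(t)$ tends weakly to zero in $L^2(\T^2)$, although its norm equals $1/\sqrt2$. Hence no subsequence of $M^{-1}\theta(t)$ converges strongly. By Rellich's theorem,
\[
\ep^{1/2}\|\nabla u(t)\|_{L^2(\Omega_\ep)}\geq\gamma\|M^{-1}\nabla\theta(t)\|_{L^2(\T^2)}\to\infty.\qedhere
\]
\end{proof}

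\section{Appendix}
We have used three standard existence results.

\begin{Theorem}[see \cite{CF}]\label{thm:strong}
On a periodic box, let $a\in H^1$ be divergence-free and let $f\in L^\infty(0,\infty;L^2)$, both with zero mean. There is a unique maximal solution
\[
u\in C([0,T_{\max});H^1)\cap L^2_{\rm loc}([0,T_{\max});H^2),
\]
and $\partial_tu\in L^2_{\rm loc}([0,T_{\max});L^2)$. If $T_{\max}<\infty$, then $\int_0^{T_{\max}}\|\nabla u\|_{L^2}^4\,dt=\infty$. If $f=0$, then $u$ is smooth for $0<t<T_{\max}$.
\end{Theorem}

With $\Proj$ the Leray projection, let $\mathcal B(\phi,\psi)(t)=\int_0^te^{(t-s)\Delta}\Proj\,{\rm div}(\phi\otimes\psi)(s)\,ds$. A mild solution is a solution of $u=e^{t\Delta}a-\mathcal B(u,u)$.

\begin{Theorem}[\cite{KT}]\label{thm:KT}
There is $\eta_1>0$ such that, for divergence-free $a$ on $\R^3$ with $\|a\|_{BMO^{-1}_1}\leq\eta\leq\eta_1$, the iterates $u^0=0$, $u^{k+1}=e^{t\Delta}a-\mathcal B(u^k,u^k)$ satisfy
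\[
\sup_{0<t\leq1}\sqrt t\,\|u^k(t)\|_{L^\infty}\leq C\eta
\]
and converge in this norm to a mild solution.
\end{Theorem}

\begin{Theorem}[see {\cite[Section 4]{KNSS}}]\label{thm:bounded}
If $a$ is divergence-free on $\R^3$ and $\|a\|_{L^\infty}\leq M$, there is a unique bounded mild solution on $[0,cM^{-2}]$. It is smooth for $t>0$, and
\[
\|u(t)\|_{L^\infty}+\sqrt t\,\|\nabla u(t)\|_{L^\infty}\leq CM.
\]
\end{Theorem}

\end{document}
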